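\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
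\newtheorem{exa}[thm]{Example}

\begin{document}

\title[All Gorenstein compactifications of $\M_{2,n}$]{All modular compactifications of $\M_{2,n}$\\ with reduced Gorenstein curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all proper open substacks of the stack of reduced Gorenstein curves of genus two with $n$ distinct smooth markings. They correspond bijectively to explicit stability conditions on set partitions, and the list is the same in every characteristic. Each of them is proper over $\ZZ$ and Deligne--Mumford over $\ZZ[\frac1{30}]$. We also find exactly which singularities of genus two occur in an $\mathfrak S_n$-symmetric compactification.
\end{abstract}

\maketitle

\section{Introduction}

We classify the compactifications of $\M_{2,n}$ by reduced Gorenstein curves. Let $\cV_n$ be the stack of connected, reduced, complete Gorenstein curves of arithmetic genus two with $n$ distinct smooth markings. Battistella \cite{B} introduced a substack $\oM_{2,n}^{(m)}\subseteq\cV_n$ for each $1\le m<n$, by means of a level condition and a preferred marking, and asked for a classification of all compactifications. We replace the integer $m$ by a \emph{stability condition} $Q=(Q_0,Q_1,Q_2,Q_3)$. This consists of four sets of pairs of set partitions, subject to four elementary axioms (Definition \ref{def:Q}).

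\begin{theorem*}
Let $n\ge0$.
\begin{enumerate}
\item For every stability condition $Q$, the $Q$-stable curves form an open substack $\oM_{2,n}(Q)$ of $\cV_n$. It is proper and flat over $\ZZ$, with geometrically irreducible fibres, and it is Deligne--Mumford over $\ZZ[\frac1{30}]$.
\item $\oM_{2,n}(Q)$ contains $\M_{2,n}$ if and only if no member of $Q_0$ or $Q_1$ consists of singletons alone.
\item Let $S$ be a connected scheme. Every non-empty open substack of $\cV_n\times S$ which is proper over $S$ equals $\oM_{2,n}(Q)\times S$ for a unique $Q$.
\end{enumerate}
\end{theorem*}

The spaces of \cite{B} are not symmetric in the markings, and the theorem tells us when this is forced. Over an algebraically closed field of characteristic $\ne2$, a singularity of type $I_m$ or $I\!I_{m+1}$, with $m<n$, occurs in some $\mathfrak S_n$-symmetric compactification if and only if $m\le\lceil n/2\rceil$ (Corollary \ref{cor:sym}). We also show that the prime $5$ has to be inverted in the main theorem of \cite{B} (Remark \ref{rem:five}). That theorem is not used in our proofs.

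\subsection{From Smyth's spaces to the classification problem}
Smyth \cite{Sm2} proposed to classify the proper open substacks of the stack of smoothable reduced curves, the basic example being the Deligne--Mumford--Knudsen compactification \cite{DM,Kn}. In genus one he constructed a sequence of Gorenstein examples, in which elliptic subcurves with few special points are traded for elliptic singularities \cite{Sm1}.

Bozlee, Kuo and Neff \cite{BKN} refined the number of special points to a partition of $[n]=\{1,\dots,n\}$. They proved that the Gorenstein compactifications of $\M_{1,n}$ over $\ZZ[\frac16]$ correspond to the sets of partitions which are closed under coarsening and omit the discrete one. Battistella, Di Lorenzo and Pernice \cite{BDP} have extended this result to open substacks with a proper good moduli space. Our theorem is the counterpart of \cite{BKN} in genus two.

\subsection{A first look at two markings}
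In genus one there is a single subcurve to contract, and one only decides how far to go. In genus two different contractions compete. Take two one-pointed elliptic curves joined at a node. In a smoothing, either of them can be contracted to a tacnode. Contracting both of them for as long as possible gives a curve with a $\Gm$-action. Battistella resolves the conflict in favour of the first marking.

Another solution is to contract neither. One can still replace unmarked elliptic tails by cusps, unmarked non-separating elliptic bridges by tacnodes, and unmarked tails of genus two by $A_4$- and $A_5$-singularities. The result is an $\mathfrak S_2$-symmetric compactification. Altogether $\cV_2$ has $37$ non-empty proper open substacks, of which $19$ contain $\M_{2,2}$ (Example \ref{exa:small}).

\subsection{Relation to other work}
The Gorenstein singularities of genus two were classified in \cite{B}, and contractions to them were constructed in families by Battistella and Carocci \cite{BC}. Combinatorial variants of Battistella's spaces were predicted in \cite[\S1]{BKN}. Other compactifications with singularities of genus two appear in \cite{AFSW,JP}, and in the work of Gori, Modin and Pernice on $A_r$-stable curves \cite{GMP}.

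The idea behind part (3) is due to Bia{\l}ynicki-Birula and Sommese \cite{BBS}, who describe a complete quotient by $\Gm$ by recording on which side of it each fixed component lies. We add markings by Knudsen's stabilisation \cite{Kn}, which Ile \cite{Ile} extended to plane curve singularities. Locally this is an unprojection in the sense of \cite{PR}. Our handling of double covers in characteristic two follows Liu \cite{Liu}.

\subsection{Outline of results and plan of the paper}
In Section \ref{sec:curves} we describe a pointed Gorenstein curve through its unpointed contraction. When the latter is a double cover of $\PP^1$, every point of $\PP^1$ determines a combinatorial \emph{pattern}. Section \ref{sec:aut} treats automorphisms. In Section \ref{sec:tree} we identify the Gorenstein models of a curve over a valued field with the points and with certain segments of a tree, whose edges are labelled by patterns.

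In Section \ref{sec:functors} we define stability conditions and prove (1) and (2). A stability condition partially orients the tree, and the stable limit is the point or segment to which all arrows lead. In Section \ref{sec:class} we prove (3): a proper open substack orients the tree too, and by Zariski's connectedness theorem the orientation of an edge depends only on its pattern. The appendix supplies the form of Knudsen's construction that we need.

\subsection{Future directions}
As in \cite{Sm2,BKN}, all our curves are reduced. The question in \cite{B} also envisages non-reduced Gorenstein curves, such as the ribbons of \cite{BC}, and we do not classify the compactifications which contain them. Nor do we decide which $\oM_{2,n}(Q)$ have a projective coarse space, or treat substacks with infinite stabilisers.

\section{Gorenstein curves of genus two and their patterns}\label{sec:curves}

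Individual curves are taken over an algebraically closed field $k$ of arbitrary characteristic. A \emph{one-parameter group} of a pointed curve is a non-trivial action of $\Ga$ or $\Gm$. A curve belonging to a separated open substack has none, since its automorphism group is proper.

\subsection{Forgetting the markings}
Let $\cG_n\subseteq\cV_n$ be the open substack where $\omega_C(\sum p_i)$ is ample. If $D\ne C$ is an irreducible component and $D^c$ is the union of the others, adjunction gives
\begin{equation}\label{eq:adj}
\deg\omega_C|_D=2p_a(D)-2+\operatorname{length}(D\cap D^c).
\end{equation}

\begin{lem}\label{lem:ample}
Every separated open substack of $\cV_n$ is contained in $\cG_n$.
\end{lem}
\begin{proof}
Suppose that $\omega_C(\sum p_i)$ has degree $\le0$ on $D$. By \eqref{eq:adj}, $D\simeq\PP^1$, and the union of $D\cap D^c$ with the markings on $D$ has length at most two. A copy of $\Ga$ or $\Gm$ acts on $D$ and fixes this subscheme pointwise. The action extends by the identity on $D^c$.
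\end{proof}

The next statement is proved in Appendix \ref{app}.

\begin{prop}\label{prop:tower}
Forgetting $p_{n+1}$, and contracting the component on which $\omega(p_1+\dots+p_n)$ has degree zero if there is one, identifies $\cG_{n+1}$ with the universal curve over $\cG_n$. The inverse takes a family $C$ with a section $q$ to a modification $\rho\colon C'\to C$. Away from $p_1,\dots,p_n$ we have $C'=\Proj\Sym I_q^\vee$ and $\omega_{C'}=\rho^*\omega_C$, and $p_{n+1}$ is the zero locus of $1\in I_q^\vee$. On a geometric fibre:
\begin{enumerate}[label=(\alph*)]
\item if $q$ is smooth and unmarked, it becomes the new marking;
\item if $q$ is a marking, a rational tail with two markings is attached there;
\item if $q$ is a node, a rational bridge with the new marking is inserted;
\item otherwise $\rho^{-1}(q)$ is a line through the new marking, which meets the rest of $C'$ in a subscheme of length two supported at one point.
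\end{enumerate}
\end{prop}

We write $\bar C$ for the curve obtained by forgetting all markings, and $C_{\{i\}}$ for the one obtained by keeping only $p_i$. As for stable curves, the same components are contracted in whatever order the markings are forgotten.

Over a non-nodal singularity $s$ of $\bar C$ lies exactly one non-nodal singularity $\tilde s$ of $C$. The contracted lines through $\tilde s$ are its \emph{axes}. Removing $\tilde s$ from the fibre over $s$ leaves one connected component for each axis, and we say that the axis \emph{carries} the markings in that component. Two markings belong to the same \emph{cluster} if they lie on a common rational tail, that is, on a subcurve of genus zero joined to the rest by one node. A marking on no rational tail is a cluster by itself.

The operations (a)--(d) do not affect whether two old markings share a cluster or an axis. By inserting the markings one at a time, we can prescribe one cluster over any smooth point of $\bar C$ and any clusters over a node. Over a non-nodal singularity we can prescribe any number of axes, each carrying a given non-empty set of clusters.

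\subsection{Unpointed curves}
Since $\omega_{\bar C}$ is ample of degree two, \eqref{eq:adj} leaves three possibilities. The curve $\bar C$ may be integral, in which case $\omega_{\bar C}$ is globally generated \cite[Theorem D]{Cat}. It may consist of two copies of $\PP^1$ glued along a subscheme of length three; the gluing then extends to an isomorphism of the two lines. In both cases the canonical map is a flat double cover $\psi\colon\bar C\to\PP^1$, and we call $C$ \emph{honest}. Finally, $\bar C$ may consist of two integral curves of genus one meeting in a reduced point. This point is a node, the only decomposable Gorenstein singularity \cite[Proposition 2.1]{AFS}, and we call $C$ \emph{split}.

All these curves $\bar C$ have planar singularities, so $\cG_0$ is smooth and of finite type over $\ZZ$, with $\M_2$ dense in every fibre. By Proposition \ref{prop:tower}, $\cG_n$ is flat and of finite type over $\ZZ$, with $\M_{2,n}$ dense in every fibre.

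Being honest is an open condition. Locally on the base, an honest $\bar C$ has an equation
\begin{equation}\label{eq:W}
y^2+h(x)y=f(x),\qquad \deg h\le3,\quad\deg f\le6,
\end{equation}
with coordinates $\tilde x=1/x$, $\tilde y=y/x^3$ at infinity. The choices of equation form a torsor under a smooth connected group $G$, generated by the fractional linear changes of $x$ and the substitutions $y\mapsto ey+g(x)$ with $\deg g\le3$.

Given $z\in\PP^1$, move it to $x=0$ and choose $y$ so as to maximise $w=\min(2\ord_0h,\ord_0f)$. As $\bar C$ is reduced, $w\le6$. Give $x$ and $y$ degrees $2$ and $w$. The initial form of \eqref{eq:W} is not a square, for otherwise $w$ could be increased. We may therefore take it to be the equation of the curve
\[H_w\colon\quad y^2=x^w\quad(w\text{ odd}),\qquad\qquad y^2+x^{w/2}y=0\quad(w\text{ even}).\]
We call such coordinates \emph{adapted} to $z$, and $w_z=w$ the \emph{weight} of $z$. In characteristic $\ne2$ it is the multiplicity of $z$ in the branch divisor.

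For $w=0,1,2$ the fibre over $z$ consists of two smooth points, one smooth point, or a node respectively. For $w\ge3$ it is a non-nodal singularity. The normalisation over $z$ is obtained by adjoining $y/x^{\lfloor w/2\rfloor}$. Thus $\delta=\lfloor w/2\rfloor$, and the normalisation has one point over $z$ if $w$ is odd and two if $w$ is even. In particular the weight can be read from any equation with initial form $H_w$. The sum of the $\delta$-invariants is at most $2$ if $\bar C$ is integral. It equals $3$, and all weights are even, if $\bar C$ is reducible. Hence
\begin{equation}\label{eq:six}
w_z+w_{z'}\le6\ \text{ for }z\ne z',\qquad\text{and at most two points have weight }3.
\end{equation}

The curve $H_w$ has weight $w$ at $0$ and weight $6-w$ at $\infty$. Its other points have weight $0$, or possibly $1$ in characteristic two. For $w<w'$, adding to its equation the second term of the equation of $H_{w'}$ gives a curve $H_{w,w'}$ of weight $w$ at $0$ and $6-w'$ at $\infty$. We put $H_{w,w}=H_w$.

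\begin{rem}\label{rem:names}
Operation (d) adds one branch and preserves both the genus of the singularity and the pole orders of $\omega$ on the old branches. Thus a point of weight $3$ or $4$ with $a$ axes gives an elliptic $(a+1)$-fold or $(a+2)$-fold point. In characteristic $\ne2$, a point of weight $5$ or $6$ with $a$ axes gives the singularity $I_{a+1}$ or $I\!I_{a+2}$ of \cite[\S2]{B}.
\end{rem}

\subsection{Patterns}
We write $|A|$ for the number of blocks of a partition $A$, and $\bigcup A$ for their union.

\begin{definition}
A \emph{pattern} of weight $w\in\{0,\dots,6\}$ is a pair $\tau=(A|B)_w$ of partitions of two complementary, possibly empty, subsets of $[n]$. We require $|A|\le2$ if $w=0$, $|A|\le1$ if $w=1,2$, $|B|\le1$ if $w=4,5$, and $|B|\le2$ if $w=6$. The \emph{opposite} pattern is $\tau^*=(B|A)_{6-w}$.

For $C$ honest and $z\in\PP^1$, the pattern $\tau_z=\tau_z(C)=(A|B)_{w_z}$ is defined as follows.
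\begin{itemize}
\item $A$ partitions the markings over $z$: by their image in $\bar C$ if $w_z\le2$, and by axes if $w_z\ge3$.
\item $B$ partitions the other markings: by clusters if $w_z\le3$, and by the connected components of $\bar C\setminus\psi^{-1}(z)$ if $w_z\ge4$.
\end{itemize}
\end{definition}

Patterns can be computed from an equation. Consider an honest family in which $p_i$ and $p_j$ map to the chart $x\ne\infty$, with $p_i$ mapping to $q=(x_i,y_i)$. Put
\[u_i=\frac{y+y_i+h(x_i)}{x-x_i}.\]
By \eqref{eq:W}, both $(x-x_i)u_i$ and $(y-y_i)u_i$ are regular, while $u_i$ is regular on no fibre. As $I_q^\vee/\OO$ is a line bundle on $q$, the elements $1$ and $u_i$ generate $I_q^\vee$ on the chart. So $u_i$ defines a morphism to $\PP^1$ from the part of $C_{\{i\}}$ over the chart. Let $u_{ij}\in\PP^1$ be its value at the image of $p_j$. Its formation commutes with base change.

\begin{lem}\label{lem:u}
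Over $k$, the markings $p_i$ and $p_j$ share a cluster if and only if $u_{ij}=\infty$. If both lie over a point $z$ of weight $\ge3$ and the coordinates are adapted to $z$, they share an axis if and only if $u_{ij}\ne0$.
\end{lem}
\begin{proof}
We may forget the other markings. The two markings share a cluster exactly when $p_j$ is inserted at $p_i\in C_{\{i\}}$, which is the only pole of $u_i$. In the second situation $u_i=y/x$ is a coordinate on the axis of $C_{\{i\}}$. On the rest of the curve $u_i^2+(h/x)u_i=f/x^2$, so $u_i$ vanishes at the singular point. The markings share an axis exactly when $p_j$ is not inserted at that point.
\end{proof}

\section{Atoms and automorphisms}\label{sec:aut}

The group $\Gm$ acts on $H_w$ by $(x,y)\mapsto(\lambda^2x,\lambda^wy)$. We use the word \emph{atom} in the spirit of \cite{AFSW,B}.

\begin{definition}
An \emph{atom} of pattern $\tau$ is an honest curve $C$ with $\bar C=H_w$ and $\tau_0(C)=\tau$, such that all markings lie over $0$ and $\infty$ and every axis carries a single cluster.
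\end{definition}

For an atom, $\tau_\infty=\tau_0^*$.

\begin{lem}\label{lem:family}
For every pattern $\tau$, the atoms of pattern $\tau$ are, up to the hyperelliptic involution of $H_w$, the fibres of a family over an irreducible projective variety whose unpointed contraction is constant.
\end{lem}
\begin{proof}
Choose a representative in each block of $\tau$, except in a block lying over a node. The curve with only these markings is determined by $\tau$ up to the involution, because each representative is inserted at the singular point, or at a smooth point, over $0$ or $\infty$. The atoms are obtained by attaching stable rational tails at the representatives, and by inserting a stable rational curve in the node. They are thus parametrised by a product of spaces $\oM_{0,r}$.
\end{proof}

\begin{lem}\label{lem:groups}
A curve $C\in\cG_n(k)$ has a one-parameter group in each of the following cases.
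\begin{enumerate}
\item $C$ is an atom.
\item $C$ is split, and $\bar C$ has a cuspidal component $E$ such that no marking lies over a smooth point of $\bar C$ on $E$, and each axis over the cusp carries a single cluster.
\item $C$ is honest, and all markings lie over a point $z$ with $w_z=6$, or with $w_z=5$ in characteristic two.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) and (2), $\Gm$ acts on $\bar C$ and fixes the images of the markings. In (3), put $z$ at infinity and use coordinates adapted to it, so that \eqref{eq:W} reads $y^2+h_0y=f_0+f_1x$. If $w_z=6$, then $f_1=0$, and $\Ga$ acts by translating $x$. If $w_z=5$ in characteristic two, $a\in\Ga$ acts by $(x,y)\mapsto(x+(a^2+h_0a)/f_1,\,y+a)$.

Now insert the markings one at a time. The action lifts whenever we insert at a fixed point. It is trivial on the lines created by (b) and (c), which have three fixed points. So the only possible obstruction is the insertion of a second cluster on an axis with non-trivial action. This does not occur in (1) and (2). It does not occur in (3) either, because an axis has two fixed points, so $\Ga$ acts trivially on it.
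\end{proof}

\begin{lem}\label{lem:DM}
Assume $\operatorname{char}k\ne2,3,5$. If $C\in\cG_n(k)$ has no one-parameter group, it has no non-zero infinitesimal automorphism.
\end{lem}
\begin{proof}
Let $\partial\ne0$ be one. By Proposition \ref{prop:tower}, it induces infinitesimal automorphisms of $\bar C$ and of each $C_{\{i\}}$ which fix the images of all markings, and the one on $\bar C$ is non-zero.

Suppose that $C$ is honest. Then $\partial$ induces a non-zero vector field on $\PP^1$ which preserves the branch divisor. The multiplicities of that divisor are at most $6$, hence invertible in $k$. So the vector field vanishes at all branch points, as well as at the images of the markings. By Lemma \ref{lem:groups}(3), there are at least two such points. Therefore there are exactly two, $\bar C=H_w$, and $\partial$ is a multiple of the generator of $\Gm$. As $C$ is not an atom, some axis, say over $0$, carries markings $p_i,p_j$ of different clusters. Then $u_{ij}\ne0,\infty$. But $\Gm$ scales $u_i=y/x$ by $\lambda^{w-2}$, with $1\le w-2\le4$. Hence $\partial$ moves the image of $p_j$ in $C_{\{i\}}$, a contradiction.

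Suppose that $C$ is split. Then $\partial$ is non-zero on a component $E$ of $\bar C$ and fixes the separating node. So $E$ is the cuspidal cubic $y^2=x^3$, and $\partial$ is a multiple of the generator of $\Gm$. It vanishes only at the cusp and the node. By Lemma \ref{lem:groups}(2), an axis over the cusp carries two clusters, and we conclude as before.
\end{proof}

\section{The tree of models}\label{sec:tree}

Let $K$ be an algebraically closed field, complete for a valuation $v$ with value group $\mathbb R$. Let $R$ be its valuation ring and $k$ its residue field. Every discrete valuation ring is dominated by such an $R$.

Fix an honest curve $X\in\cG_n(K)$, not necessarily smooth. A \emph{model} of $X$ is an extension to $\cG_n(R)$. By Proposition \ref{prop:tower}, the morphism $\cG_n\to\cG_0$ is representable and proper, so models of $X$ correspond bijectively to models of $\bar X$.

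\subsection{A quick recap on models of the line}
Let $T$ be the set of smooth $R$-models $\PP^1_t$ of the target of $\psi\colon\bar X\to\PP^1_K$. Equivalently, $T$ is the metric tree of closed discs $\{v(x-c)\ge r\}$, $r\in\mathbb R$. A \emph{direction} at $t$ is a connected component of $T\setminus\{t\}$. The directions at $t$ correspond to the points of $\PP^1_t(k)$, and every point of $\PP^1(K)$ is the limit of a ray. The models of the line whose special fibre consists of two lines meeting at a node are the closures $\PP_{t,t'}$ of the diagonal in $\PP^1_t\times\PP^1_{t'}$, for $t\ne t'$.

We use the reduced fibre theorem \cite{BLR} in the following form. The integral closure of a flat projective $R$-scheme in its generic fibre, assumed reduced, is finite over that scheme and has reduced special fibre. Conversely, a flat $R$-scheme of finite presentation with reduced special fibre is integrally closed in its generic fibre.

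\subsection{Honest and split models}
The integral closure of $\PP^1_t$ in $\bar X$ is a double cover with reduced special fibre. It therefore gives an honest model of $X$. We denote the special fibre of that model by $C_t$. In this way every direction $z$ at $t$ has a pattern $\tau_z(C_t)$ and a weight. We write $\tau(t,t')$ for the pattern of the direction at $t$ which contains $t'$.

For a split curve $C$ we record the following partitions of subsets of $[n]$. If $E$ is a component of $\bar C$, and $E^\circ\subset E$ is the complement of the separating node, then $\lev(E)$ is the set of clusters over $E^\circ$. If $s$ is a cusp of $\bar C$, then $\lev(s)$ is the partition by axes of the markings over $s$.

\begin{prop}\label{prop:models}
The honest models of $X$ correspond to the points of $T$. The split models correspond to the segments $[t,t']$, $t\ne t'$, such that $\tau(t,t')$ and $\tau(t',t)$ have weight $3$.

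In the second case, let $z$ be the direction of $t'$ at $t$, and let $E$ be the component lying over $\PP^1_t$. The part of the special fibre over $E^\circ$ is isomorphic to the part of $C_t$ over the complement of $z$. In particular $\tau_z(C_t)$ has the form $(A|\lev(E))_3$. Moreover, a cusp $s$ of $E$ is the same as a second direction of weight $3$ at $t$, and its pattern has the form $(\lev(s)|B)_3$.
\end{prop}
\begin{proof}
We argue with unpointed models. An honest model is finite over some $\PP^1_t$ by the canonical map, so it is the integral closure of $\PP^1_t$.

On a split curve, $\omega^{\otimes2}$ has $h^1=0$ and is globally generated. It maps the two components with degree two onto distinct lines of $\PP^2$, and the node is the only point over their intersection. A split model is therefore the integral closure of some $\PP_{t,t'}$. It maps to the model $t$, isomorphically away from the fibre over $z$. The map $E\to\bar C_t$ is finite and birational, has one point over $z$, and raises the arithmetic genus by one. Hence $w_z=3$. The same holds at $t'$.

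Conversely, suppose that both weights are $3$, so that $\bar C_t$ and $\bar C_{t'}$ are integral. The integral closure of $\PP_{t,t'}$ has a reduced special fibre with two components $E,E'$. The map $E\to\bar C_t$ is an isomorphism away from one cusp, so $p_a(E)\ge1$, with equality only if it normalises the cusp. Likewise for $E'$. Since
\[2=p_a(E)+p_a(E')+\operatorname{length}(E\cap E')-1,\]
the two components have genus one and meet at a node. The remaining assertions hold because the construction of Proposition \ref{prop:tower} is local on the curve.
\end{proof}

We call the point $t$, respectively the segment $[t,t']$, the \emph{support} of the model. Its \emph{ends} are $t$, respectively $t$ and $t'$.

\subsection{Patterns along edges}

\begin{lem}\label{lem:zoom}
\begin{enumerate}
\item Let a segment leave $t$ in the direction $z$. For all $t'\ne t$ on it which are close enough to $t$, the curve $C_{t'}$ is an atom of pattern $\tau_z(C_t)$.
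\item Let a ray tend to $z\in\PP^1(K)$. For all $t'$ far enough along it, the curve $C_{t'}$ is an atom of pattern $\tau_z(X)$.
\end{enumerate}
In both cases $0$ is the forward direction at $t'$, and $\infty$ is the backward one.
\end{lem}
\begin{proof}
Let $w=w_z$. In (1), lift coordinates adapted to $z$ to the model $t$, and translate $x$ by an element of $\m_R$ so that the segment begins with discs centred at $0$. In (2), take coordinates on $\bar X$ adapted to $z$. Substitute
\[x=\pi^2x',\qquad y=\pi^wy',\]
with $v(\pi)>0$ small in (1) and large in (2). The coefficients $h_i$ and $f_i$ are multiplied by $\pi^{2i-w}$ and $\pi^{2i-2w}$. So the new equation is integral and reduces to $H_w$, and it defines the model $t'$. The markings over $z$ reduce to $x'=0$, and the others to $x'=\infty$.

Let $\tilde u_{ij}$ be the analogue of $u_{ij}$ in the chart at infinity. Then
\[u'_{ij}=\pi^{2-w}u_{ij},\qquad \tilde u'_{ij}=\pi^{4-w}\tilde u_{ij}.\]
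We apply Lemma \ref{lem:u} to $C_{t'}$ and to the original curve, which is $C_t$ in (1) and $X$ in (2).

Suppose that $w\ge3$ and that $p_i,p_j$ lie over $z$. Then $u'_{ij}$ reduces to $\infty$ if they share an axis on the original curve, and to $0$ if they do not. So the clusters and the axes of $C_{t'}$ over $0$ both give the original partition by axes.

Suppose that $w\le3$ and that $p_i,p_j$ do not lie over $z$. Then $\tilde u'_{ij}$ reduces to $\infty$ if they share a cluster on the original curve, and to $0$ if they do not. So the clusters and the axes of $C_{t'}$ over $\infty$ both give the original partition by clusters.

If $w=0$, the two points over $z$ are distinguished by the value of $y=y'$. If $w=6$, the two components are distinguished by the value of $\tilde y=\tilde y'$. The remaining partitions have at most one block. Hence $C_{t'}$ is an atom of the stated pattern.
\end{proof}

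\begin{cor}\label{cor:edges}
Every segment, and every ray tending to a point of $\PP^1(K)$, can be subdivided into finitely many \emph{edges}, in the interior of which $C_t$ is an atom of constant pattern. For a bounded edge $[t,t']$, this pattern is $\tau(t,t')=\tau(t',t)^*$. The weight of the forward direction never increases along a segment.
\end{cor}
\begin{proof}
The subdivision exists by Lemma \ref{lem:zoom} and compactness. The last assertion follows from \eqref{eq:six}, applied at each vertex.
\end{proof}

In particular, all directions along the support of a split model have weight $3$.

\section{The moduli functors}\label{sec:functors}

A stability condition lists the patterns of the directions in which one should move in order to reach the stable limit.

\begin{definition}\label{def:Q}
A \emph{stability condition} consists of sets $Q_w$ of patterns of weight $w$, for $w=0,1,2,3$, satisfying the axioms below. A partition $B$ of a subset of $[n]$ is called \emph{small} if $(A|B)\in Q_3$ for some $A$.
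\begin{enumerate}[label=(Q\arabic*)]
\item $Q_3$ is closed under three operations on $(A|B)$: splitting a block of $A$, merging two blocks of $B$, and moving a block from $B$ to $A$.
\item Let $(A|B)\in Q_w$ with $w\le2$. Then $(A|B)\in Q_3$. Furthermore, $Q_{w'}$ contains every pattern $(A'|B')_{w'}$, $w\le w'\le2$, such that $A\cup B$ refines $A'\cup B'$ and the blocks of $A$ lie in blocks of $A'$, in distinct ones if $w'=0$.
\item $Q_3$ contains at most one of $(A|B)$ and $(B|A)$, and exactly one if $B$ is small.
\item $Q_0$ contains no pattern $(A|B)$ with $|A|=1$ whose blocks are all singletons.
\end{enumerate}
We write $Q$ for the union of the $Q_w$ with the set of patterns $\tau$ of weight $w\ge4$ such that $\tau^*\notin Q_{6-w}$.
\end{definition}

Thus $Q$ never contains both $\tau$ and $\tau^*$, and it contains one of them unless the weight is $3$. No member $(A|B)$ of $Q_0,\dots,Q_3$ has $A=\emptyset$: otherwise (Q2) and (Q1) would put both $(\emptyset|B)$ and $(B|\emptyset)$ in $Q_3$.

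\begin{definition}\label{def:stable}
A curve $C\in\cG_n(k)$ is \emph{$Q$-stable} in the following two cases.
\begin{enumerate}
\item $C$ is honest, and $\tau_z^*\in Q$ for all $z\in\PP^1$. Explicitly, $\tau_z\notin Q_{w_z}$ if $w_z\le2$, and $\tau_z^*\in Q_{6-w_z}$ if $w_z\ge3$.
\item $C$ is split, $\lev(E)$ is small for neither component $E$ of $\bar C$, and $\lev(s)$ is small for every cusp $s$ of $\bar C$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:construct}
The $Q$-stable curves form an open substack $\oM_{2,n}(Q)\subseteq\cG_n$. It is proper and flat over $\ZZ$, with geometrically irreducible fibres, and it is Deligne--Mumford over $\ZZ[\frac1{30}]$. It contains $\M_{2,n}$ if and only if no member of $Q_0$ or $Q_1$ consists of singletons alone.
\end{thm}
\begin{proof}
\emph{Algebraicity.} Openness is Lemma \ref{lem:open} below. Hence the stack is algebraic, flat and of finite type over $\ZZ$.

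\emph{Smooth curves and irreducibility.} The patterns which occur on smooth curves are exactly those of weight $\le1$ whose blocks are singletons. This gives the last assertion. On a general smooth curve, either $A=\emptyset$, or the weight is $0$ and $|A|=1$. Such a curve is $Q$-stable by (Q4). So every geometric fibre is a non-empty open substack of an irreducible stack.

\emph{Properness.} The valuative criteria for separatedness and properness may be tested on discrete valuation rings whose generic point maps to a given dense open substack, and extensions of valuation rings are allowed \cite[Tag 0CQL]{Stacks}. It thus suffices that a smooth $Q$-stable curve over a field $K$ as in Section \ref{sec:tree} have exactly one model with $Q$-stable special fibre. This is the content of Propositions \ref{prop:unique} and \ref{prop:exist}.

\emph{Deligne--Mumford property.} By separatedness, a $Q$-stable curve has no one-parameter group. Now apply Lemma \ref{lem:DM}.
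\end{proof}

The axioms enter mainly through the following statement.

\begin{lem}\label{lem:local}
Let $C$ be honest and let $z\ne z'$. If $\tau_z\in Q$, then $\tau_{z'}^*\in Q$.
\end{lem}
\begin{proof}
Write $\tau_z=(A|B)_w$ and $\tau_{z'}=(A'|B')_{w'}$. Recall that $w+w'\le6$, and note that all blocks are unions of clusters.

Suppose $w'=3$. Then $(A|B)\in Q_3$, and $B$ consists of the clusters not over $z$. Split $A$ into clusters, move to the left all clusters not over $z'$, and merge the others according to their axes. We reach $(B'|A')$, which lies in $Q_3$ by (Q1).

Suppose $w'\ge4$. Then $w\le6-w'\le2$, the partition $A\cup B$ refines $A'\cup B'$, and the blocks of $A$ lie in blocks of $B'$. If $w'=6$, the two points over $z$ lie on different components. So $(B'|A')\in Q_{6-w'}$ by (Q2).

Suppose $w'\le2$. We assume $\tau_{z'}\in Q$ and derive a contradiction. If $w\ge3$, the cases already treated give $\tau_z^*\in Q$, which is absurd. If $w\le2$, let $P$ be the set of clusters over neither $z$ nor $z'$. By (Q2) and merging, $(A|A'\cup P)$ and $(A'|A\cup P)$ lie in $Q_3$. Moving $P$ to the left in the second pair contradicts (Q3).
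\end{proof}

Let $X$ and $T$ be as in Section \ref{sec:tree}. A direction with pattern $\tau$ is called \emph{outgoing} if $\tau\in Q$, \emph{incoming} if $\tau^*\in Q$, and \emph{neutral} otherwise. Neutral directions have weight $3$. We have two rules.
\begin{itemize}
\item[(L)] If one direction at $t$ is outgoing, all the others are incoming.
\item[(P)] If the direction of $t$ at $t'$ is incoming, then the direction of $t'$ at $t$ is outgoing.
\end{itemize}
Rule (L) is Lemma \ref{lem:local}. Rule (P) holds for a single edge by Corollary \ref{cor:edges}, and it follows in general by induction on the number of edges, using (L).

\begin{prop}[Uniqueness of limits]\label{prop:unique}
Let $\sigma$ be the support of a model of $X$ with $Q$-stable special fibre. A direction is outgoing if and only if it contains $\sigma$, and incoming if and only if it is disjoint from $\sigma$. In particular, there is at most one such model.
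\end{prop}
\begin{proof}
We first treat the directions at points of $\sigma$. If $\sigma$ is a point, they are all incoming by Definition \ref{def:stable}.

Let $\sigma=[t_1,t_2]$. The directions along $\sigma$ at its ends are not outgoing, by Proposition \ref{prop:models} and because $\lev(E)$ is not small. By (P), no direction along $\sigma$ is incoming. By (L), none is outgoing at an interior point either. So they are all neutral. By (L) again, no other direction at a point of $\sigma$ is outgoing. If one of them were neutral, it would have weight $3$. By \eqref{eq:six} it would be based at an end, so it would correspond to a cusp $s$. This contradicts (Q3), because $\lev(s)$ is small. Hence the directions leaving $\sigma$ are incoming.

At a point outside $\sigma$, the direction of $\sigma$ is now outgoing by (P), and the others are incoming by (L). It follows that $\sigma$ is the set of points with no outgoing direction. This determines the model.
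\end{proof}

\begin{lem}[Deformation openness]\label{lem:open}
$Q$-stability is an open condition on $\cG_n$.
\end{lem}
\begin{proof}
Patterns and levels are defined by orders of vanishing and by incidence conditions, so the $Q$-stable locus is constructible by Chevalley's theorem. It remains to show that $X\in\cG_n(K)$ is $Q$-stable if it extends over $R$ with $Q$-stable special fibre $C$.

Let $X$ be honest, and let $z\in\PP^1(K)$. Far along a ray tending to $z$, the forward direction is incoming by Proposition \ref{prop:unique}. Its pattern is $\tau_z(X)$ by Lemma \ref{lem:zoom}. So $X$ is $Q$-stable.

Let $X$ be split, so that $C$ is split too. By (Q1), smallness is preserved by deleting and merging blocks. A component $E$ of $\bar X$ specialises to a component $E_0$ of $\bar C$. Every marking over $E_0^\circ$ comes from a marking over $E^\circ$. Sharing a cluster is a closed condition, since it means that the image of $p_j$ in $C_{\{i\}}$ is $p_i$. Thus $\lev(E_0)$ arises from $\lev(E)$ by deleting and merging blocks, and $\lev(E)$ is not small.

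A cusp $s$ of $\bar X$ specialises to a cusp $s_0$ of $\bar C$. If $p_i$ lies over $s$, the closure of the axis of $X_{\{i\}}$ is a $\PP^1$-bundle over $R$, whose special fibre is the axis of $C_{\{i\}}$. A section through a smooth point of $C_{\{i\}}$ on this axis is contained in the bundle. So a marking which shares an axis with $p_i$ on $C$ does so on $X$ as well. Thus $\lev(s)$ arises from $\lev(s_0)$ by deleting and merging blocks, and it is small.
\end{proof}

\begin{prop}[Existence of limits]\label{prop:exist}
A smooth $Q$-stable curve $X$ over $K$ has a model with $Q$-stable special fibre.
\end{prop}
\begin{proof}
Let $\Sigma$ be the support of the Deligne--Mumford stable model of the unpointed curve $\bar X$. The directions leaving $\Sigma$ have weight $\le2$. At the ends this holds because the special fibre is nodal, and at interior points it holds by \eqref{eq:six}. By Corollary \ref{cor:edges}, all directions pointing away from $\Sigma$ have weight $\le2$, and weight $3$ occurs only along $\Sigma$.

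Subdivide $\Sigma$ into edges. Suppose that one of them is neutral, and let $[t,t']$ be a maximal chain of neutral edges. It supports a split model by Proposition \ref{prop:models}. Let $E$ be the component corresponding to $t$. Since $\tau(t,t')=(A|\lev(E))_3$ is neutral, $\lev(E)$ is not small by (Q3). The direction of a cusp $s$ of $E$ is not neutral by maximality, and not outgoing by (L). So it is incoming, and $\lev(s)$ is small. The same applies at $t'$, and the special fibre is $Q$-stable.

Otherwise no direction is neutral. Let $T_0$ be the union of $\Sigma$ with the rays from $\Sigma$ to the points $\psi(p_i)$. Subdivide it into finitely many edges. A direction leaving $T_0$ has a pattern $(\emptyset|B)_w$ with $w\le2$, so it is incoming. The forward pattern of an unbounded edge is $\tau_{\psi(p_i)}(X)$, so this direction is incoming too, because $X$ is $Q$-stable. Start at any vertex and follow the outgoing directions. The walk uses only bounded edges of $T_0$ and never turns back. It therefore stops at a vertex $t$ where all directions are incoming, and $C_t$ is $Q$-stable.
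\end{proof}

\begin{exa}[Level conditions]\label{exa:level}
Fix $1\le m<n$. Let $\mathcal F$ be a family of subsets of $[n]$ which is closed under taking supersets and in which any two members intersect. Put
\begin{align*}
Q_3&=\{(A|B)_3:\textstyle\bigcup A\in\mathcal F,\ |B|\le m\},\\
Q_w&=\{(A|B)_w:\textstyle\bigcup A\in\mathcal F,\ |A|+|B|\le m\}\qquad(w\le2).
\end{align*}
The operations in (Q1) and (Q2) never shrink $\bigcup A$ and never increase the relevant number of blocks. Membership in $Q_3$ depends only on $B$, which together with the intersection property gives (Q3). Finally, (Q4) holds because $m<n$. For the same reason $\oM_{2,n}(Q)$ contains $\M_{2,n}$.

Let $\mathcal F$ consist of the sets containing $1$. By Remark \ref{rem:names}, the singularities allowed are then those in Battistella's definition of $m$-stability \cite[\S5]{B}, and $p_1$ selects the special branches as it does there. Adding to $Q_3$ the pairs with $|B|\le m<|A|$ gives a second stability condition with the same singularities. The two coincide if $m=n-1$. Otherwise they differ on whether an elliptic subcurve of low level through $p_1$ is contracted when the complementary one has high level. Clause (3) of Battistella's definition calls for this contraction, while clause (5) appears to exclude its outcome. By Theorem \ref{thm:construct}, either choice gives a compactification.
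\end{exa}

\begin{exa}[Few markings]\label{exa:small}
For $n=1$ only the pair $(1|\emptyset)$ can occur, and not in weight $0$. There are four stability conditions, which allow singularities up to $A_1$, $A_2$, $A_3$ and $A_4$ respectively. The last one omits the smooth curves marked at a Weierstrass point.

For $n=2$, separate blocks by commas and put $a=(12|\emptyset)$, $b=(1,2|\emptyset)$, $c=(1|2)$. Up to exchanging the markings, $Q_3$ is $\emptyset$, $\{a,b\}$ or $\{a,b,c\}$. Write weights as subscripts. Then (Q4) excludes $c_0$, and the second part of (Q2) reads
\[a_0\Rightarrow a_1,\qquad b_0\Rightarrow a_1,\qquad c_1\Rightarrow a_1\Rightarrow a_2,\qquad c_1\Rightarrow c_2\Rightarrow a_2.\]
This gives $1+6+2\cdot15=37$ stability conditions. Of these, $1+4+2\cdot7=19$ avoid $b_0$, $c_1$ and the mirror image of $c_1$, and so give stacks containing $\M_{2,2}$.
\end{exa}

\section{The classification}\label{sec:class}

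\begin{thm}\label{thm:class}
Let $S$ be a connected scheme. Every non-empty open substack $\M\subseteq\cV_n\times S$ which is proper over $S$ equals $\oM_{2,n}(Q)\times S$ for a unique stability condition $Q$.
\end{thm}

Until the last step of the proof, $S$ is the spectrum of an algebraically closed field $k_0$, and all valuations are trivial on $k_0$. By Lemma \ref{lem:ample}, $\M$ is a dense open substack of $\cG_n$. It admits a proper surjection from a projective scheme \cite{Ols}. Hence a point of $\M$ with values in an algebraically closed field extends, uniquely, over every valuation ring of that field.

Call $X\in\cG_n(K)$ \emph{generic} if it maps to the generic point of $\cG_n$. Let $\sigma(X)$ be the support of its model in $\M$. Every curve in $\cG_n$ is, after a field extension, the special fibre of a model of a generic $X$.

\begin{lem}\label{lem:exclude}
Let $X$ be generic, and let $C_t$ be an atom. Then each end of $\sigma(X)$ lies in the direction $0$ or in the direction $\infty$ at $t$.
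\end{lem}
\begin{proof}
The special fibre of the model in $\M$ has no one-parameter group. By Proposition \ref{prop:models} and Lemma \ref{lem:groups}(1),(2), the point $t$ is not an end.

Suppose that an end $t'$ lies in a direction $z\ne0,\infty$. There are no markings over $z$, and $w_z$ is $0$, or possibly $1$ in characteristic two. By Corollary \ref{cor:edges}, the direction of $t$ at $t'$ has weight $6$, or possibly $5$ in characteristic two. All markings of $C_{t'}$ lie over it. By \eqref{eq:six} there is no direction of weight $3$ at $t'$, so the model is honest, with special fibre $C_{t'}$. This contradicts Lemma \ref{lem:groups}(3).
\end{proof}

\begin{prop}\label{prop:constant}
Let $X$ be generic, and let $C_t$ be an atom of pattern $\tau$. Whether $\sigma(X)$ is contained in the direction $0$ at $t$ depends only on $\tau$.
\end{prop}
\begin{proof}
Let $U$ be the $G$-torsor of equations \eqref{eq:W} over the honest locus of $\cG_n$. By Proposition \ref{prop:tower}, it is obtained from an open subset of $\mathbb A^{11}$ by a tower of flat families of reduced connected curves with smooth generic fibres. Serre's criterion shows at each step that $U$ is a normal variety. Let $Z\subseteq U$ be the image of the family in Lemma \ref{lem:family}. It is closed and irreducible.

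Let $\Omega$ be an algebraic closure of $k_0(U)$. Let $\mathcal R$ be the space of valuation rings of $\Omega$, of any rank, with centre in $Z$, endowed with the Zariski topology \cite[VI.17]{ZS}. For $R\in\mathcal R$, extend the tautological curve over $\Omega$ to a point of $\M(R)$, and let $Y_R$ be its unpointed contraction. The coordinate $x$ is a rational function on $Y_R$. Put $\epsilon(R)=1$ if $x$ vanishes along every component of the special fibre of $Y_R$, and $\epsilon(R)=0$ otherwise.

\emph{The function $\epsilon$ computes the property in question.} Given $X$ and $t$ as in the statement, choose an equation of the model $t$ whose reduction lies in $Z$. This is possible because $G$ is smooth. Apply a further change of coordinates which is congruent to the identity and generic over the field of definition of the equation. Then $\Spec K$ maps to the generic point of $U$, and the valuation of $K$ induces a point of $\mathcal R$. Along the component corresponding to an end $t'$ of $\sigma(X)$, the function $x$ has a zero if $t'$ lies in the direction $0$, has a pole if $t'$ lies in the direction $\infty$, and is a unit otherwise. So $\epsilon=1$ exactly when $\sigma(X)$ is contained in the direction $0$.

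\emph{The function $\epsilon$ is locally constant.} Fix $R\in\mathcal R$. The family $Y_R$ is smooth at the generic point of each component $D$ of its special fibre. The local ring there is thus a valuation ring with the same value group as $R$. Choose $a_D\in\Omega^\times$ such that $x/a_D$ is a unit on a neighbourhood $V_D$ of that point. Let $b_D$ be one of $a_D^{\pm1}$ which lies in $R$.

The point of $\M(R)$ and all these data descend to a finitely generated $k_0$-algebra $\Lambda\subseteq R$ with a morphism $\Spec\Lambda\to U$. After localising $\Lambda$, we may assume that each $V_D$ meets every fibre, and that their union is dense in every fibre. Then, for any valuation ring containing $\Lambda$, the valuations of $x$ along the components of the special fibre are those of the $a_D$.

We claim that $b_D$ vanishes at every point of $\Spec\Lambda$ over $Z$. If not, take a discrete valuation ring of the fraction field of $\Lambda$ centred at a point over $Z$ where $b_D\neq0$, and enlarge it as in Section \ref{sec:tree}. We obtain a generic curve and an atom $C_t$ for which $x$ is a unit along a component of the limit in $\M$. This contradicts Lemma \ref{lem:exclude}. So the valuation of $a_D$ has constant sign on the neighbourhood $\{R'\in\mathcal R:R'\supseteq\Lambda\}$ of $R$, and $\epsilon$ is constant there.

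\emph{The function $\epsilon$ is constant.} Let $\mathcal R_0$ be the space of valuation rings of $k_0(U)$ with centre in $Z$. The restriction map $\mathcal R\to\mathcal R_0$ is closed and surjective, and its fibres are the orbits of $\operatorname{Aut}(\Omega/k_0(U))$. Since $\epsilon$ is invariant under this group, it descends to a locally constant function on $\mathcal R_0$. Now $\mathcal R_0$ is the inverse limit of the preimages of $Z$ under all projective birational morphisms $U'\to U$. These preimages are connected by Zariski's connectedness theorem, because $U$ is normal. An open and closed subset of the limit comes from a finite stage, so $\mathcal R_0$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Every pattern occurs in Proposition \ref{prop:constant}, by Lemma \ref{lem:family}. Let $Q$ be the set of patterns for which $\sigma(X)$ is contained in the direction $0$, and let $Q_w$ be its part of weight $w$. Clearly $Q$ does not contain both $\tau$ and $\tau^*$. If it contains neither, then by Lemma \ref{lem:exclude} the point $t$ is interior to $\sigma(X)$, and the weight is $3$. So $Q$ is obtained from $Q_0,\dots,Q_3$ as in Definition \ref{def:Q}.

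Let $X$ be generic, and let $z$ be a direction at any $t\in T$. Move slightly into this direction, towards $\sigma(X)$ if the direction meets it. Lemma \ref{lem:zoom} gives
\begin{equation}\label{eq:side}
\tau_z(C_t)\in Q\iff\sigma(X)\subseteq z,\qquad\quad\tau_z(C_t)^*\in Q\iff\sigma(X)\cap z=\emptyset.
\end{equation}
In particular, on every honest curve,
\begin{equation}\label{eq:impl}
\tau_0\in Q\ \Longrightarrow\ \tau_\infty^*\in Q.
\end{equation}
We verify the axioms by choosing suitable curves.

\emph{Axiom (Q1).} Let $P\subseteq B$, let $A'$ refine $A$, and let $B'$ coarsen $B\setminus P$. On $H_3$, place axes $A$ with clusters $A'$ over $0$, the clusters $P$ over general points, and axes $B'$ with clusters $B\setminus P$ over $\infty$. Then $\tau_0=(A|B)_3$ and $\tau_\infty^*=(A'\cup P|B')_3$, and \eqref{eq:impl} applies.

\emph{Axiom (Q2).} On $H_{w,3}$, place the blocks of $A$ as clusters over distinct points above $0$. Place the blocks of $B$ as clusters on separate axes over $\infty$. Then $\tau_0=(A|B)_w$ and $\tau_\infty^*=(A|B)_3$.

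For the second part use $H_{w,w'}$; if $w'=0$, assign its two components to the blocks of $A'$. Place the blocks of $A$ above $0$ as before. Place the blocks of $B$ which lie in blocks of $A'$ as clusters over general points. If $w'=0$, put each of these blocks of $A$ and $B$ on the component assigned to the block of $A'$ containing it. Place the remaining blocks of $B$ as clusters over $\infty$, on axes given by $B'$. Then $\tau_0=(A|B)_w$ and $\tau_\infty^*=(A'|B')_{w'}$. In both cases \eqref{eq:impl} applies.

\emph{Axiom (Q3).} Suppose that $B$ is small and that neither $(A|B)$ nor $(B|A)$ lies in $Q_3$. Let $A'$ be the partition of $\bigcup A$ into singletons. By (Q1), $(A'|B)\in Q_3$. On $H_3$, place axes $A$ with clusters $A'$ over $0$, and axes $B$ with one cluster each over $\infty$. Then $\tau_0=(A|B)_3$ and $\tau_\infty^*=(A'|B)_3$. Realise this curve as $C_t$ for a generic $X$.

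By \eqref{eq:side}, $\sigma(X)$ meets the direction $0$ without being contained in it, and misses the direction $\infty$. So it is a segment through $t$. Only the directions $0$ and $\infty$ have weight $3$, so $t$ is one of its ends. By Proposition \ref{prop:models} and Lemma \ref{lem:groups}(2), the limit in $\M$ has a one-parameter group, a contradiction.

\emph{Axiom (Q4).} Let $X$ be generic. Far along a ray tending to $\psi(p_i)$, the forward direction misses $\sigma(X)$. By Lemma \ref{lem:zoom}, its pattern has weight $0$, all its blocks are singletons, and $A=\{\{i\}\}$. By \eqref{eq:side}, this pattern is not in $Q$.

Thus $Q$ is a stability condition. A curve in $\M$ is the special fibre of a model of a generic $X$, and that model has support $\sigma(X)$. If the curve is honest, it is $Q$-stable by \eqref{eq:side}. If it is split, then by \eqref{eq:side} the directions along $\sigma(X)$ are neutral and the other directions at its ends are incoming. So it is $Q$-stable by Proposition \ref{prop:models} and (Q3). Hence $\M\subseteq\oM_{2,n}(Q)$. This open immersion of proper stacks has connected target, so it is an equality. Proposition \ref{prop:unique} shows that our construction, applied to $\oM_{2,n}(Q')$, returns $Q'$. This proves uniqueness.

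Finally, let $S$ be any connected scheme. For each $Q$, the points of $S$ over which $\M$ and $\oM_{2,n}(Q)$ have the same fibre form an open set, because both stacks are proper over $S$. So do the points over which $\M$ is empty. These open sets partition $S$, and therefore one of them is all of $S$.
\end{proof}

\begin{cor}\label{cor:sym}
Let $1\le m<n$, and work over an algebraically closed field of characteristic $\ne2$. There is an $\mathfrak S_n$-invariant proper open substack of $\cV_n$ containing $\M_{2,n}$ and a curve with a singularity of type $I_m$ if and only if $m\le\lceil n/2\rceil$. The same holds for type $I\!I_{m+1}$.
\end{cor}
\begin{proof}
Suppose $m\le\lceil n/2\rceil$. In Example \ref{exa:level}, let $\mathcal F$ consist of the sets with more than $n/2$ elements. On $H_5$ or $H_6$, place $m-1$ markings on separate axes over $0$. Place the other $n-m+1>n/2$ markings at general points of one component. Then $\tau_0^*\in Q$. At every other point the pattern has weight $\le1$ and $n>m$ blocks, so it is not in $Q$. The curve is therefore $Q$-stable, and it has the required singularity.

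Conversely, by Theorem \ref{thm:class} the substack is $\oM_{2,n}(Q)$ for an $\mathfrak S_n$-invariant $Q$. By Remark \ref{rem:names} and (Q2), $Q_3$ contains a pair $(\{N\}|B)$ with $|B|=m-1$. Let $u$ be the number of singletons in $B$.

If $u\ge|N|$, merge $|N|$ of them into a block $N'$, and let $P$ be the set of remaining blocks of $B$. Then $(\{N\}|\{N'\}\cup P)\in Q_3$. A permutation exchanging $N$ and $N'$, followed by moving $P$ to the left, gives $(\{N'\}\cup P|\{N\})\in Q_3$. This contradicts (Q3). Hence $|N|>u$, and
\[n\ge|N|+u+2(m-1-u)\ge2m-1.\qedhere\]
\end{proof}

\begin{rem}\label{rem:five}
Mark the curve $y^2=x^5$ at the points $(1,\pm1)$. In characteristic zero it is $1$-stable in the sense of \cite{B}. Its patterns are the same in all characteristics $\ne2$. By Theorem \ref{thm:class}, a proper open substack over $\ZZ[\frac16]$ which contains it also contains its reduction modulo $5$. That reduction has the global vector field $(x-1)\partial_x$, which vanishes at both markings. So such a substack is not Deligne--Mumford, and the base $\ZZ[\frac16]$ in the main theorem of \cite{B} has to be replaced by $\ZZ[\frac1{30}]$.
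\end{rem}

\appendix
\section{Adding a marking}\label{app}

We prove Proposition \ref{prop:tower}, following \cite[\S2]{Kn}. Near the markings the curve is smooth, and Knudsen's construction and argument apply unchanged. We therefore work away from the markings, over a Noetherian base $S$.

\emph{The construction.} Let $q$ be a section of $C\to S$ with ideal $I$, and put $J=I^\vee$. The fibres are Gorenstein, so $\mathcal Ext^1(I_s,\OO_{C_s})=0$. Hence $J$ is flat over $S$ and commutes with base change. By duality, $J/\OO_C=\mathcal Ext^1(\OO_q,\OO_C)$ is a line bundle on $q$; see also \cite[Theorem 6.1]{Ile}. Locally $C=\Spec A$ and $J=A+Au$, so that
\[\Sym J=A[U,V]/(aU-u(a)V:a\in I).\]
The element $V$ is not a zero divisor. Indeed, suppose $Vg=\sum_{i<d}(a_iU-u(a_i)V)U^iV^{d-1-i}$ with $a_i\in I$. Setting $V=0$ gives $a_{d-1}=0$, and we can divide the relation by $V$. Since $\Sym J/(V)=(A/I)[U]$, each $\Sym^dJ$ is an iterated extension of flat modules. Thus $C'=\Proj\Sym J$ is flat over $S$. The locus $V=0$ is a section and a Cartier divisor on each fibre, so it lies in the smooth locus.

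\emph{The fibres.} Let $(A,\m)$ be the local ring of a singular point $q$ over $k$. As $\m$ is not invertible, $\m J=\m$. So $J$ is the ring $A'=\operatorname{End}(\m)$, and $\xi=\Spec(A'/\m)$ has length two. For $d\ge1$ the surjection
\[\Sym^dJ\longrightarrow A'\times_{A'/\m}\Sym^d_k(A'/\m)\]
is bijective, because both sides contain $A$ with colength $d$. Hence $C'$ is obtained by gluing $\Spec A'$ to a line $L$ along $\xi$. It is reduced, and $R\rho_*\OO_{C'}=\OO_C$. The scheme $\xi$ consists of two points exactly when $q$ is decomposable, that is, when $q$ is a node. This gives (c) and (d).

Fix a point of $\xi$, and choose the generator $u$ so that it vanishes there and is not a zero divisor. On the chart $V=1$, the function $U$ is then not a zero divisor, and $\OO_{C'}/(U)=A/u\m$. The dualising module of this Artinian ring is $(u\m)^{-1}/A=(A+Au^{-1})/A$, which is cyclic. So $C'$ is Gorenstein.

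Duality gives $\rho_*\omega_{C'}=\omega_C$, hence a map $\rho^*\omega_C\to\omega_{C'}$ which is an isomorphism off $L$. Both bundles have total degree two, and both have degree zero on $L$ by \eqref{eq:adj}. So the map vanishes nowhere on $L^c$, and then nowhere on $L$. It follows that $\omega_{C'}=\rho^*\omega_C$ and that $C'\in\cG_{n+1}$.

\emph{Every curve arises in this way.} Let $C'\in\cG_{n+1}(k)$. The bundle $\omega_{C'}(p_1+\dots+p_n)$ is ample unless it has degree zero on the component $L$ through $p_{n+1}$. In that case $L\simeq\PP^1$ by \eqref{eq:adj}. Either $L$ is a rational tail with exactly two markings, which is case (b), or $L$ has no other marking and $\xi=L\cap L^c$ has length two.

In the second case, let $C$ be obtained from $L^c$ by pinching $\xi$ to a reduced point $q$, and let $\rho\colon C'\to C$ contract $L$. Then $R\rho_*\OO_{C'}=\OO_C$, so $\omega_C=\rho_*\omega_{C'}$. A trivialisation of $\omega_{C'}$ on $L$ extends to a neighbourhood of $L$, so $C$ is Gorenstein. Near $q$, the ring $\OO_{L^c}$ contains $\OO_C$ with colength one, so it equals $\m^\vee$. The embedding of $\xi$ in $L\setminus\{p_{n+1}\}\simeq\mathbb A^1$ is unique up to an affine transformation. Hence $C'$ is the curve constructed above from $(C,q)$.

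\emph{Families.} Let $C'\to S$ belong to $\cG_{n+1}$. On each fibre, $\omega(p_1+\dots+p_n)$ is the pullback of an ample bundle along a contraction with $R\rho_*\OO=\OO$. Its high powers are therefore globally generated and have no higher cohomology on the fibres. They define a contraction $\rho\colon C'\to C$ to a flat family, compatibly with base change, and $q=\rho(p_{n+1})$ is a section. If $C'$ comes from the construction above, this recovers the original pair $(C,q)$.

In general, multiplication gives a map $\rho_*\OO(p_{n+1})\to I_q^\vee$. Both sides are flat and commute with base change, the left one because $R^1\rho_*\OO(p_{n+1})$ vanishes on the fibres. The map is an isomorphism on the fibres, hence an isomorphism. Since $\OO(p_{n+1})$ is relatively globally generated, we obtain a morphism $C'\to\Proj\Sym I_q^\vee$. It too is an isomorphism on the fibres, hence an isomorphism. The two constructions are thus mutually inverse. \qed

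\end{document}
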